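\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Left}{{\mathcal L}}
\newcommand{\Right}{{\mathcal R}}
\newcommand{\alt}{\operatorname{alt}}

\begin{document}

\title{On the inducibility of carousel tournaments and the density of alternating chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The carousel $R_{2k+1}$ is the tournament on $\mathbb Z_{2k+1}$ in which every vertex beats the $k$ vertices that follow it. Coregliano conjectured that its inducibility is $4^{-k}$, and it was recently asked whether this is at least the correct order of magnitude. We answer this question: for every $k$, the inducibility lies between $4^{-k}$ and $80\cdot 4^{-k}$. Likewise, the maximum density of alternating transitive $m$-sets in $2$-colored tournaments is within a factor $80$ of its proposed value $2^{1-m}$.

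For hosts that split into two transitive parts, equivalently for arbitrary $0/1$ matrices, we solve both problems exactly, for every order of the host. In particular, Coregliano's conjecture holds for these hosts. For general hosts the exact constant remains open.

\vspace*{3mm}
\noindent
{\bf Keywords:} inducibility; tournament; carousel; monotone matrix
\end{abstract}

\section{Introduction}

How often can a fixed structure appear inside a large one? For graphs, the systematic study of this question began with Pippenger and Golumbic \cite{PG}, and the same definitions apply to tournaments. The {\em density} of an $h$-vertex tournament $H$ in a tournament $T$ is the fraction of $h$-subsets of $V(T)$ that induce $H$. The {\em inducibility} $i(H)$ is the limit, as $n\to\infty$, of the largest density of $H$ in an $n$-vertex tournament. In this paper we determine the order of magnitude of $i(H)$ for a family of tournaments whose conjectured limit object is deterministic but is not a finite blowup.

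We write $u\to v$ when $u$ beats $v$. For $k\ge1$, the {\em carousel} $R_{2k+1}$ has vertex set $\mathbb Z_{2k+1}$, with $u\to v$ whenever $v-u\in\{1,\ldots,k\}$. Large carousels converge to a circle on which each point beats the half circle ahead of it. In this limit the density of $R_{2k+1}$ is $4^{-k}$.

\begin{conjecture}[Coregliano \cite{Cor}]\label{conj:cor}
For every $k\ge1$ we have $i(R_{2k+1})=4^{-k}$.
\end{conjecture}

The recent preprint \cite{Par} leaves open both the conjecture and the following weaker form of it.

\begin{problem}[{\cite[Question 9.2(a)]{Par}}]\label{prob:1}
Is $i(R_{2k+1})=O(4^{-k})$?
\end{problem}

Our main result solves Problem \ref{prob:1}.

\begin{theorem}\label{t:1}
For every $k\ge1$, a tournament on $n$ vertices contains at most $80\cdot4^{-k}\,n^{2k+1}/(2k+1)!$ copies of $R_{2k+1}$. Moreover,
$$
4^{-k}\le i(R_{2k+1})\le 80\cdot 4^{-k}\;.
$$
\end{theorem}

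We derive it from a statement about {\em colored tournaments}, whose vertices carry colors from $\mathbb Z_2$. An {\em alternating chain} of {\em length} $m$ and {\em start} $c$ is a sequence $(x_1,\ldots,x_m)$ such that $x_i\to x_j$ for all $i<j$, and $x_i$ has color $c+i-1$. A chain is determined by its set of vertices. Let $\alt(m)$ be the limit of the largest fraction of $m$-sets that form an alternating chain, of either start, in a colored tournament of order $n$. Question 9.2(b) of \cite{Par} asks whether $\alt(m)=2^{1-m}$.

\begin{theorem}\label{t:2}
For every $m\ge1$, a colored tournament on $n$ vertices contains at most $80\,(n/2)^m/m!$ alternating chains of length $m$ with a given start. Moreover,
$$
2^{1-m}\le\alt(m)\le 80\cdot2^{1-m}\;.
$$
\end{theorem}

Our setting is related to Yuster's treatment of pattern densities in monotone matrices \cite{Yus}. Suppose that both color classes of a colored tournament are transitive. List color $0$ in its order as rows, and color $1$ in reverse order as columns. Put a $1$ wherever the column beats the row. Every $0/1$ matrix arises in this way, and the tournament is transitive precisely when the matrix is monotone. Alternating chains become staircase sub-matrices. Those of length $4$ and start $0$ are the copies of $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$, whose maximum density in monotone square matrices is shown in \cite{Yus} to be $2/e^2$.

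The idea there is to pass to a binary limit object bounded by a monotone curve, and to express the density through the increments of that curve. Our coordinates resemble these: a chain cuts the curve into arcs, and every arc has a horizontal and a vertical extent. These extents can be defined in an arbitrary colored tournament, where there is no curve, and they still control the count. For hosts that come from matrices, they control it exactly. Put
$$
F(n,m)=\binom{\lfloor (n+m)/2\rfloor}{m}+\binom{\lfloor (n+m-1)/2\rfloor}{m}\;,
$$
so that $F(n,m)=(2^{1-m}+o_n(1))\binom nm$ for fixed $m$.

\begin{theorem}\label{t:3}
Let $n\ge m\ge2$.
\begin{itemize}
\item[(i)] Among colored tournaments on $n$ vertices whose two color classes are transitive, the maximum number of alternating chains of length $m$ is $F(n,m)$.
\item[(ii)] Let $m$ be odd. Among tournaments on $n$ vertices whose vertex set splits into two transitive sets, the maximum number of copies of $R_m$ is $F(n,m)$. For odd $n$ it is attained by $R_n$.
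\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{t:3} confirms Conjecture \ref{conj:cor}, and the value $2^{1-m}$, for hosts with two transitive parts and arbitrary edges between them. We do not prove either exact statement for general hosts. The constant $80$ has not been optimized, but our argument does not bring it down to $1$.
\end{remark}

The paper is organized as follows. We first review related work. Section \ref{sec:exact} proves Theorem \ref{t:3}, which also supplies the lower bounds in Theorems \ref{t:1} and \ref{t:2}. Section \ref{sec:limit} introduces the limit objects and proves two estimates for them. Section \ref{sec:upper} combines these estimates to obtain the upper bounds.

\subsection{Related research}

The case $k=1$ of Conjecture \ref{conj:cor} is the classical bound of Kendall and Babington Smith \cite{KB} on the number of cyclic triangles. The case $k=2$ was proved with flag algebras by Coregliano, Parente and Sato \cite{CPS}, and the inducibility of the tournaments on four vertices is treated in \cite{BLPP}. The work closest to ours is \cite{Par}, which approaches the conjecture through a parity identity. It already connects carousels with alternating transitive sets, and observes that $\alt(m)=2^{1-m}$ would imply $i(R_{2k+1})\le2\cdot4^{-k}$. We do not use its results. The weaker estimate $i(R_{2k+1})=O(\sqrt k\,4^{-k})$ follows from our Corollary \ref{c:gf}, and we claim no novelty for it. Our contribution to Problem \ref{prob:1} is the removal of the factor $\sqrt k$.

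A colored transitive tournament is simply a binary word. Pattern densities in such words were studied by Kenyon \cite{Ken}, whose solution of the variational problem for the alternating pattern of length four is used in \cite{Yus}. The alternating subsequences of a word are the positive circuits of a signed moment curve. For words, Theorem \ref{t:3} is therefore a Gale dual instance of McMullen's upper bound theorem \cite{McM}; see also the continuous version of Wagner and Welzl \cite{WW}. Our device of counting each chain from whichever end is cheaper imitates the use of a shelling and its reverse in the proofs of that theorem \cite{AK,McM}.

Two further ingredients are adapted from known arguments. Lemma \ref{l:degrees} is a continuous form of Landau's inequalities for score sequences \cite{Lan}. The sampling step in Lemma \ref{l:poisson} is the proof of Tuza's inequality for weakly cross-intersecting set pairs \cite{Tuz}.

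\section{Hosts with two transitive parts}\label{sec:exact}

To {\em switch} a colored tournament is to reverse all edges between its two color classes.

\begin{lemma}\label{l:switch}
Let $H$ be a colored tournament on $2k+1$ vertices whose color classes are transitive. Then $H$ is isomorphic to $R_{2k+1}$ if and only if switching turns it into an alternating chain.
\end{lemma}
\begin{proof}
Suppose that $H=R_{2k+1}$. The larger class has at least $k+1$ vertices, one of which beats all the others. Since every out-degree is $k$, after a rotation the classes are $\{0,\ldots,k\}$ and $\{k+1,\ldots,2k\}$. For $0\le i\le k$ and $1\le j\le k$, we have $i\to k+j$ exactly when $j\le i$. After switching, $i\to k+j$ exactly when $i<j$. Hence
\begin{equation}\label{e:chain}
0,\ k+1,\ 1,\ k+2,\ \ldots,\ k-1,\ 2k,\ k
\end{equation}
is an alternating chain. The converse follows because switching is an involution, and there is only one alternating chain of a given length, up to isomorphism and exchange of colors.
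\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
For (i), write $u\prec v$ when $u$ and $v$ have the same color and $u\to v$. This is a linear order on each class. With an alternating chain $S=(x_1,\ldots,x_m)$ we associate two vectors $\ell,r\in\mathbb Z_{\ge0}^m$. For $c\in\{0,1\}$, let $\ell_{c+1}$ count the vertices that precede the member of $\{x_1,x_2\}$ of color $c$. Let $r_{c+1}$ count the vertices that follow the member of $\{x_{m-1},x_m\}$ of color $c$. For $3\le i\le m$ put
$$
\ell_i=|\{v: x_{i-2}\prec v\prec x_i,\ x_{i-1}\to v\}|\;,\qquad
r_i=|\{v: x_{i-2}\prec v\prec x_i,\ v\to x_{i-1}\}|\;.
$$
Each vertex outside $S$ is counted exactly once, so
\begin{equation}\label{e:sum}
\sum_{i=1}^m\ell_i+\sum_{i=1}^m r_i=n-m\;.
\end{equation}

The vector $\ell$ determines $S$. Its first two entries determine the pair $\{x_1,x_2\}$, and the edge on this pair tells which of the two is $x_1$. For $i\ge3$, the vertex $x_i$ has position $\ell_i+1$ among the vertices that follow $x_{i-2}$ and are beaten by $x_{i-1}$. In the same way, starting from the other end, $r$ determines $S$.

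By \eqref{e:sum}, either $\sum\ell_i\le\lfloor(n-m)/2\rfloor$ or $\sum r_i\le\lfloor(n-m-1)/2\rfloor$. There are $\binom{m+d}{m}$ vectors in $\mathbb Z_{\ge0}^m$ with sum at most $d$, so the number of chains is at most $F(n,m)$.

For equality, color the transitive tournament on $1,\ldots,n$ by parity. The map $(x_i)\mapsto((x_i+i)/2)$ is a bijection from the alternating chains with $x_1$ odd to the increasing $m$-tuples in $\{1,\ldots,\lfloor(n+m)/2\rfloor\}$. The chains with $x_1$ even are counted in the same way, with $n-1$ in place of $n$. The total is $F(n,m)$.

For (ii), use the two transitive sets as color classes. By Lemma \ref{l:switch}, the copies of $R_m$ are exactly the alternating chains of length $m$ in the switched tournament, so (i) applies. If $n$ is odd, the same lemma shows that switching the extremal example above gives $R_n$.
\end{proof}

\section{Limit objects and their gaps}\label{sec:limit}

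A {\em host} is a bounded Borel set $V\subset\mathbb R$, together with a Borel coloring $\chi:V\to\mathbb Z_2$ and an irreflexive Borel relation $\to$. We require that exactly one of $x\to y$ and $y\to x$ holds whenever $x\ne y$. Lebesgue measure is denoted by $|\cdot|$. Every Borel subset of a host is again a host, and in particular so are
$$
V_x^+=\{v\in V: x\to v\}\;,\qquad V_x^-=\{v\in V: v\to x\}\;.
$$
Let $\A_j^c(V)\subseteq V^j$ be the set of alternating chains of length $j$ and start $c$, and let $a_j^c(V)$ be its measure. We allow the empty chain with either start, so $a_0^c(V)=1$. We write $t_+=\max\{t,0\}$.

\begin{lemma}\label{l:degrees}
If $U$ is a host and $\phi$ is continuous and convex on $[0,|U|]$, then
$$
\int_U\phi(|U_x^-|)\,dx\le\int_0^{|U|}\phi(s)\,ds\;.
$$
The same holds with $U_x^+$ in place of $U_x^-$.
\end{lemma}
\begin{proof}
Put $d(x)=|U_x^-|$. For every Borel set $X\subseteq U$, counting the pairs inside $X$ gives $\int_X d\ge|X|^2/2$, with equality for $X=U$. Thus the lemma holds with equality when $\phi$ is affine. For $0\le t\le|U|$ and $X=\{x:d(x)<t\}$ we get
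$$
\int_U(t-d(x))_+\,dx\le t|X|-\frac{|X|^2}{2}\le\frac{t^2}{2}=\int_0^{|U|}(t-s)_+\,ds\;.
$$
Every continuous convex function on $[0,|U|]$ is a uniform limit of sums of an affine function and a nonnegative combination of the functions $s\mapsto(t-s)_+$. This proves the first statement, and reversing all edges proves the second.
\end{proof}

We now define the substitutes for the arcs of a monotone curve. Let $S=(x_1,\ldots,x_j)\in\A_j^c(V)$, and put $c_i=c+i-1$ for every $i\ge 1$. The {\em gaps} of $S$ are
\begin{align*}
G_i(S)&=\{v\in V: x_1\to v,\ \ldots,\ x_{i-1}\to v,\ v\to x_i\}\qquad(1\le i\le j)\;,\\
G_{j+1}(S)&=\{v\in V: x_1\to v,\ \ldots,\ x_j\to v\}\;.
\end{align*}
They partition $V\setminus S$. For $1\le i\le j+1$, place the points of $G_i(S)$ that have color $c_i$ in a set $\Left(S)$, and the other points of $G_i(S)$ in a set $\Right(S)$. Writing $L(S)=|\Left(S)|$ and $R(S)=|\Right(S)|$, we have
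\begin{equation}\label{e:LR}
L(S)+R(S)=|V|\;.
\end{equation}

In a transitive host, $L$ and $R$ play symmetric roles, as $\ell$ and $r$ did in Section \ref{sec:exact}. In general they do not, since the gaps are defined from left to right. For $L$ we have an estimate that applies to each length separately.

\begin{lemma}\label{l:left}
For every host $V$, start $c$, length $j\ge0$ and real $\tau$,
$$
\int_{\A_j^c(V)}(\tau-L(S))_+\,dS\le\frac{\tau_+^{\,j+1}}{(j+1)!}\;.
$$
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Let $j\ge1$ and let $U$ be the class of color $c$. A chain in $\A_j^c(V)$ has the form $S=(x,S')$, with $x\in U$ and $S'\in\A_{j-1}^{c+1}(V_x^+)$. Moreover, $L(S)=|U_x^-|+L(S')$, where $L(S')$ is computed in $V_x^+$. By induction and Lemma \ref{l:degrees}, the integral is at most
$$
\int_U\frac{(\tau-|U_x^-|)_+^{\,j}}{j!}\,dx\le\int_0^\infty\frac{(\tau-s)_+^{\,j}}{j!}\,ds=\frac{\tau_+^{\,j+1}}{(j+1)!}\;.\qedhere
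$$
\end{proof}

For $R$ we only have an estimate that sums over lengths.

\begin{lemma}\label{l:poisson}
For every host $V$, start $c$, parity $\epsilon\in\mathbb Z_2$ and $\lambda>0$,
$$
\sum_{j\equiv\epsilon}\lambda^j\int_{\A_j^c(V)}e^{-\lambda L(S)}\,dS\le1
\qquad\text{and}\qquad
\sum_{j\equiv\epsilon}\lambda^j\int_{\A_j^c(V)}e^{-\lambda R(S)}\,dS\le1\;.
$$
\end{lemma}
\begin{proof}
Let $S=(x_1,x_2,\ldots)$ and $S'=(x'_1,x'_2,\ldots)$ be distinct chains with start $c$, whose lengths have parity $\epsilon$. We claim that one of them meets the set $\Left$ of the other, and that one of them meets the set $\Right$ of the other.

Suppose first that one is an initial segment of the other, say that $S$ consists of the first $j$ points of $S'$. By parity, $S'$ has at least $j+2$ points. Both $x'_{j+1}$ and $x'_{j+2}$ lie in $G_{j+1}(S)$, so $x'_{j+1}\in\Left(S)$ and $x'_{j+2}\in\Right(S)$.

Otherwise, let $i$ be the first index with $x_i\ne x'_i$, and assume without loss of generality that $x_i\to x'_i$. Then $x_i$ lies in $G_i(S')$ and has color $c_i$, so $x_i\in\Left(S')$. For $\Right$ there are two cases.
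\begin{itemize}
\item If $S$ has length $i$, or if $x'_i\to x_{i+1}$, then $x'_i\in G_{i+1}(S)$. Its color is $c_i\ne c_{i+1}$, so $x'_i\in\Right(S)$.
\item Otherwise $x_{i+1}$ exists, and it differs from $x'_i$ because their colors differ. Hence $x_{i+1}\to x'_i$, so $x_{i+1}\in G_i(S')$. Its color is $c_{i+1}\ne c_i$, so $x_{i+1}\in\Right(S')$.
\end{itemize}
This proves the claim.

Let $\Pi$ be a Poisson process of intensity $\lambda$ on $V$. By the claim, at most one chain $S$ with start $c$ and length of parity $\epsilon$ satisfies $S\subseteq\Pi$ and $\Pi\cap\Left(S)=\emptyset$. We compute the expected number of such chains with the multivariate Mecke formula \cite[Chapter 4]{LP}. It states that, for nonnegative measurable $f$, the expected sum of $f(S,\Pi)$ over all $j$-tuples $S$ of distinct points of $\Pi$ equals $\lambda^j\int_{V^j}\mathbb E f(S,\Pi\cup S)\,dS$. Since $S\cap\Left(S)=\emptyset$, the expected number is the first sum in the lemma, which is therefore at most $1$. The proof for $\Right$ is identical.
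\end{proof}

\begin{corollary}\label{c:gf}
For all $V,c,\epsilon,\lambda$ as above, $\ \sum_{j\equiv\epsilon}\lambda^ja_j^c(V)\le e^{\lambda|V|/2}$.
\end{corollary}
\begin{proof}
By \eqref{e:LR} we have $e^{-\lambda L(S)}+e^{-\lambda R(S)}\ge2e^{-\lambda|V|/2}$. Now add the two inequalities of Lemma \ref{l:poisson}.
\end{proof}

\section{The upper bounds}\label{sec:upper}

Our goal in this section is the following statement.

\begin{theorem}\label{t:limit}
For every host $V$, start $c$ and $m\ge0$,
$$
a_m^c(V)\le80\,\frac{(|V|/2)^m}{m!}\;.
$$
\end{theorem}

Keeping a single term in Corollary \ref{c:gf} gives this bound with a factor of order $\sqrt m$ in place of $80$. To remove the factor, we must show that the weight of the generating function cannot concentrate on a few lengths. We split the weight into a part that is spread out and a part whose total is small. Cutting a chain at one of its points then lets the small part be absorbed by induction.

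We need a standard bound on Poisson probabilities.

\begin{lemma}\label{l:mass}
For all $t>0$ and integers $j\ge0$ we have $e^{-t}t^j/j!\le(2et)^{-1/2}$.
\end{lemma}
\begin{proof}
The maximum over $t$ of $t^{j+1/2}e^{-t}/j!$ is $u_j=((j+\frac12)/e)^{j+1/2}/j!$. By concavity of the logarithm,
$$
\ln\frac{u_{j+1}}{u_j}=\int_{j+1/2}^{j+3/2}\ln t\,dt-\ln(j+1)\le0\;.
$$
Hence $u_j\le u_0=(2e)^{-1/2}$.
\end{proof}

\begin{lemma}\label{l:split}
Let $U$ be a host of positive measure, let $c$ be a start, and let $\lambda>0$ and $K\ge1$. Put $t=\lambda|U|/2$. There are nonnegative numbers $g_j,b_j$ $(j\ge0)$ such that
$$
e^{-t}\lambda^ja_j^c(U)\le g_j+b_j\;,\qquad g_j\le\frac{K}{\sqrt{2et}}\;,\qquad
\sum_{j\equiv\epsilon}b_j\le\frac1K\quad\text{for each }\epsilon\in\mathbb Z_2\;.
$$
\end{lemma}
\begin{proof}
For a chain $S$ in $U$, let $w(S)=t+\ln K-\lambda L(S)$. Define
$$
g_j=e^{-t}\lambda^j\int_{\A_j^c(U)}w(S)_+\,dS\;,\qquad
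b_j=e^{-t}\lambda^j\int_{\A_j^c(U)}e^{-w(S)}\,dS\;.
$$
The first assertion holds because $1\le w_++e^{-w}$ for every real $w$. For the second, apply Lemma \ref{l:left} with $\tau=(t+\ln K)/\lambda$, and then Lemma \ref{l:mass}:
$$
g_j\le e^{-t}\frac{(t+\ln K)^{j+1}}{(j+1)!}\le\frac{K}{\sqrt{2e(t+\ln K)}}\le\frac{K}{\sqrt{2et}}\;.
$$
Finally, \eqref{e:LR} gives $\lambda L(S)=2t-\lambda R(S)$, so that $e^{-t}e^{-w(S)}=e^{-\lambda R(S)}/K$. The third assertion now follows from Lemma \ref{l:poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
We use induction on $m$, for all hosts and both starts simultaneously. A chain is determined by its set of points, so $a_m^c(V)\le|V|^m/m!$. This settles $m\le6$, as $2^6\le80$. Let $m\ge7$. We may assume that $|V|>0$ and, after rescaling, that $|V|=1$. Set
$$
y=m-1\;,\qquad\lambda=2y\;,\qquad K=\sqrt{80}\;,\qquad q=2^m\,m!\,a_m^c(V)\;.
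$$
We must show that $q\le K^2$.

Consider a chain in $\A_m^c(V)$ whose point in position $i+1$ is $v$. Then $i\equiv\chi(v)-c\pmod 2$. The first $i$ points form a chain in $V_v^-$ with start $c$. The last $y-i$ points form a chain in $V_v^+$ with start $\chi(v)+1$. Summing over the $m$ possible values of $i$, we obtain
\begin{equation}\label{e:pivot}
m\,a_m^c(V)\le\int_V\ \sum_{\substack{0\le i\le y\\ i\equiv\chi(v)-c}}a_i^c(V_v^-)\;a_{y-i}^{\chi(v)+1}(V_v^+)\ dv\;.
\end{equation}

Apply Lemma \ref{l:degrees} to $\phi(s)=(s+\delta)^{-1/2}$ and let $\delta\to0$. This gives
\begin{equation}\label{e:roots}
\int_V|V_v^-|^{-1/2}\,dv\le2\;,\qquad\int_V|V_v^+|^{-1/2}\,dv\le2\;.
\end{equation}
In particular, both $V_v^-$ and $V_v^+$ have positive measure for almost every $v$. Fix such a $v$, and let $g_i,b_i$ be given by Lemma \ref{l:split} for the host $V_v^-$, for which $t=y|V_v^-|$. Put
$$
h_j=e^{-y|V_v^+|}\,\lambda^j\,a_j^{\chi(v)+1}(V_v^+)\;.
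$$
We have two bounds on these numbers. By Corollary \ref{c:gf}, the sum of the $h_j$ over either parity is at most $1$. By the induction hypothesis and Lemma \ref{l:mass}, for $0\le j\le y$,
$$
h_j\le K^2\,e^{-y|V_v^+|}\,\frac{(y|V_v^+|)^j}{j!}\le\frac{K^2}{\sqrt{2ey|V_v^+|}}\;.
$$

Multiply the integrand of \eqref{e:pivot} by $e^{-y}\lambda^y$, and recall that $|V_v^-|+|V_v^+|=1$. The index $i$ runs over a single parity class, and hence so does $y-i$. The result is therefore at most
$$
\sum_ig_i\,h_{y-i}+\sum_ib_i\,h_{y-i}
\le\frac{K}{\sqrt{2ey|V_v^-|}}\cdot1+\frac1K\cdot\frac{K^2}{\sqrt{2ey|V_v^+|}}\;.
$$
Integrating over $v$ and using \eqref{e:roots}, we get
\begin{equation}\label{e:upper}
e^{-y}\lambda^y\,m\,a_m^c(V)\le\frac{4K}{\sqrt{2ey}}\;.
\end{equation}

On the other hand, Stirling's bound $y!\le\sqrt{2\pi y}\,(y/e)^ye^{1/(12y)}$ and $y\ge6$ give
$$
e^{-y}\lambda^y\,m\,a_m^c(V)=\frac q2\cdot\frac{e^{-y}y^y}{y!}\ge\frac q2\cdot\frac{e^{-1/72}}{\sqrt{2\pi y}}\;.
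$$
Comparing this with \eqref{e:upper} yields
$$
q\le8\,e^{1/72}\sqrt{\pi/e}\;K<8.8\,K<K^2\;,
$$
since $8.8^2<80$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Given a colored tournament on $n$ vertices, replace each vertex by a unit interval of the same color. Direct the pairs in distinct intervals as in the tournament, and the pairs inside an interval from left to right. This is a host $V$ with $|V|=n$. Each alternating chain of length $m$ and start $c$ in the tournament contributes its own unit cube to $\A_m^c(V)$. The number of such chains is thus at most $80(n/2)^m/m!$, by Theorem \ref{t:limit}. Adding the two starts gives $\alt(m)\le80\cdot2^{1-m}$. The lower bound is trivial for $m=1$, and follows from Theorem \ref{t:3}(i) for $m\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $T$ be a tournament on $n$ vertices with $N$ copies of $R_{2k+1}$, and fix a vertex $v$. In $T-v$, give color $0$ to the vertices that beat $v$ and color $1$ to the others, and switch. Take a copy of $R_{2k+1}$ through $v$, labeled so that $v=0$. Its vertices $k+1,\ldots,2k$ have color $0$, and its vertices $1,\ldots,k$ have color $1$. By the computation leading to \eqref{e:chain}, they form the alternating chain $k+1,1,k+2,2,\ldots,2k,k$, which has length $2k$ and start $0$.

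Distinct copies give distinct chains. By Theorem \ref{t:2}, the vertex $v$ lies in at most $80(n/2)^{2k}/(2k)!$ copies. Summing over $v$, we obtain
$$
N\le\frac{n}{2k+1}\cdot80\,\frac{(n/2)^{2k}}{(2k)!}=80\cdot4^{-k}\,\frac{n^{2k+1}}{(2k+1)!}\;.
$$
Letting $n\to\infty$ gives $i(R_{2k+1})\le80\cdot4^{-k}$. The bound $i(R_{2k+1})\ge4^{-k}$ follows from Theorem \ref{t:3}(ii).
\end{proof}

\end{document}
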